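\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}
\newcommand{\fg}{\mathfrak g}\newcommand{\fh}{\mathfrak h}\newcommand{\fn}{\mathfrak n}
\newcommand{\ZZ}{\mathbb Z}\newcommand{\FF}{\mathbb F}
\newcommand{\ad}{\operatorname{ad}}\newcommand{\htt}{\operatorname{ht}}\newcommand{\ch}{\operatorname{ch}}
\newenvironment{stmt}[1]{{\bf #1.\ }\em}{\par}
\begin{document}
\setcounter{section}{-1}

\title[Growth in positive characteristic]{On the growth of a contragredient Lie algebra in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the contragredient Lie algebras of finite growth in characteristic $p\geq 5$. Their Cartan matrices are the reductions of the matrices of finite and affine type, and every other indecomposable matrix of size at least two gives exponential growth. We also establish a gap in the growth of symmetrizable contragredient Lie superalgebras.
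\end{abstract}
\maketitle

\section{Introduction}
The subject of this paper is the growth of contragredient Lie algebras over a field $\Bbbk$ of characteristic $p>0$.

Such an algebra $\fg(A)$ is attached to a square matrix $A=(a_{ij})_{i,j\in I}$ over $\Bbbk$, where $I=\{1,\ldots,n\}$. As usual, we assume that
\begin{equation}\label{weak}
a_{ij}=0\ \Longleftrightarrow\ a_{ji}=0 .
\end{equation}
No integrality or symmetrizability is assumed. Two matrices are {\em equivalent} if they differ by a rescaling of rows. Equivalent matrices give the same algebra.

In characteristic zero V.~Kac~\cite{K68} showed that finite growth singles out the matrices of finite and affine type. The superalgebras of finite growth were classified by J.~van de Leur~\cite{vdL} and by C.~Hoyt and V.~Serganova~\cite{HS}. A related problem for Nichols algebras of diagonal type is solved in~\cite{AAH}, \cite{AG}. In characteristic $p$ the finite-dimensional algebras $\fg(A)$ were classified by B.~Weisfeiler and V.~Kac~\cite{WK} (see also~\cite{Sk}), and the finite-dimensional superalgebras by S.~Bouarroudj, P.~Grozman and D.~Leites~\cite{BGL}. To our knowledge, the classification of the infinite-dimensional algebras of finite growth has remained open in every positive characteristic.

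The classical arguments rest on long root strings. These are not available here, since $(\ad e_i)^p=0$ for every $A$. Comparison with characteristic zero gives only upper bounds for the root multiplicities.

\subsection{Classification}\label{introclass}
Let $m_\gamma$ be the multiplicity of $\gamma$ in $\fg(A)$, and set
$$d(N):=\sum_{0<\htt\gamma\leq N} m_\gamma .$$
The growth is {\em finite} if $d(N)$ is bounded by a polynomial. It is {\em exponential} if $\limsup d(N)^{1/N}>1$, and {\em subexponential} if it is not exponential.

\subsubsection{}\label{thmA}
\begin{stmt}{Theorem}
Let $p\geq 5$ and let $A$ be an indecomposable matrix of size $n\geq 2$ satisfying~(\ref{weak}). Exactly one of the following holds.
\begin{itemize}
\item[(Fin)] $A$ is equivalent to the reduction modulo $p$ of a generalized Cartan matrix of finite type, and $\dim\fg(A)<\infty$.
\item[(Aff)] $A$ is equivalent to the reduction modulo $p$ of a generalized Cartan matrix of affine type, and $N\leq d(N)=O(N)$.
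\item[(Ind)] $\fg(A)$ has exponential growth.
\end{itemize}
\end{stmt}

The finite-dimensional case is the theorem of~\cite{WK} for $p\geq5$. We do not use it.

\subsubsection{}\label{corA}
\begin{stmt}{Corollary}
Let $C$ be an indecomposable generalized Cartan matrix of indefinite type, symmetrizable or not. If $p\geq 5$ and $p>|C_{ij}|$ for all $i,j$, then $\fg(C \bmod p)$ has exponential growth.
\end{stmt}

\subsection{Symmetrizable case}
The upper bound used in the proof of Theorem~\ref{thmA} holds in greater generality.

\subsubsection{}\label{thmB}
\begin{stmt}{Theorem}
Let $A$ be an indecomposable symmetric matrix of size $n\geq 2$. Let $\fg$ be either the Lie algebra $\fg(A)$ with $p\geq 3$, or a contragredient Lie superalgebra with Cartan matrix $A$ and any parity function, with $p\geq 5$. If the growth of $\fg$ is subexponential, then $d(N)=O(N\log N)$.
\end{stmt}

We do not obtain a classification for $p=2,3$ or for superalgebras. The statement of Theorem~\ref{thmA} is false for $p=3$, see~\ref{exa3}.

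\subsection{Skeleton and totally positive cone}
In characteristic $p$ a reflection may change the Cartan matrix, just as an odd reflection does for a superalgebra. We follow the approach taken by M.~Gorelik and S.~K.~Kerbis~\cite{GK} for Kac--Moody superalgebras, which builds on~\cite{S}, \cite{HY} and~\cite{GHS}. It has three ingredients.
\begin{itemize}
\item One fixes the root lattice and considers all bases reachable by reflections (the {\em skeleton}). Two bases with the same Cartan matrix give a symmetry of the whole root system.
\item A positive root which cannot be made negative lies in the {\em totally positive cone}, the intersection of the positive cones of all these bases.
\item The root system is controlled by an auxiliary contragredient algebra generated by real root vectors.
\end{itemize}

In rank two, a hyperbolic symmetry of the skeleton produces about $N^{4/3}$ roots of height at most $N$. By Theorem~\ref{thmB} the growth is then exponential. In higher rank we take two real roots which are congruent modulo $p$. Either their difference lies, up to sign, in the totally positive cone, or they generate a subalgebra of exponential growth. If the former always happens, then the Weyl group is virtually abelian.

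Theorem~\ref{thmB} combines two classical tools. Kac's Casimir argument shows that the denominator misses a residue class modulo $p$. This gives a linear relation among holomorphic functions without zeros, to which we apply the method of Borel and Nevanlinna~\cite{N}.

\subsection{Content of the paper}
In Section 1 we collect the facts on multiplicities, reflections and the Casimir operator.

In Section 2 we prove Theorem~\ref{thmB}.

In Section 3 we describe the skeleton in rank two and treat the case $n=2$.

In Section 4 we prove Theorem~\ref{thmA} and Corollary~\ref{corA}.

In Section 5 we give two examples.

\subsection{Index of notation}
Throughout the paper $p$ is odd.
\begin{center}
\begin{tabular}{lcl}
$d(N)$ & & \ref{introclass}\\
$Q,\ Q^+,\ |\gamma|,\ m_\gamma$ & & \ref{algebra}\\
$c_{ij}$ & & \ref{reflections}\\
$(\gamma,\delta),\ h_\gamma,\ q(\gamma),\ \Phi$ & & \ref{symm}\\
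$\beta_l,\ c_l,\ T$ & & \ref{skel}\\
$Q^{++},\ \Gamma$ & & \ref{cone}
\end{tabular}
\end{center}

\section{Preliminaries}

\subsection{The algebra $\fg(A)$}\label{algebra}
Let $Q$ be the free abelian group with basis $\{\alpha_i\}_{i\in I}$, and let $Q^+=\sum\ZZ_{\geq0}\alpha_i$. For $\gamma=\sum\gamma_i\alpha_i$ set $\htt\gamma=\sum\gamma_i$ and $|\gamma|=\sum|\gamma_i|$.

Fix a finite-dimensional space $\fh$ with linearly independent $h_i\in\fh$ and linearly independent $\bar\alpha_i\in\fh^*$ such that $\bar\alpha_j(h_i)=a_{ij}$. Consider the Lie algebra generated by $\fh$ and $e_i,f_i$, with the relations
$$[\fh,\fh]=0,\quad [e_i,f_j]=\delta_{ij}h_i,\quad [h,e_i]=\bar\alpha_i(h)e_i,\quad [h,f_i]=-\bar\alpha_i(h)f_i .$$
It is $Q$-graded, with $\deg e_i=-\deg f_i=\alpha_i$. The algebra $\fg=\fg(A)$ is its quotient by the largest $Q$-graded ideal which meets $\fh$ trivially.

We set $m_\gamma=\dim\fg_\gamma$ for $\gamma\neq0$, and call $\gamma$ a {\em root} if $m_\gamma\neq0$. Thus roots are elements of $Q$, not of $\fh^*$. As in~\cite[Chapter 1]{K}, we have $\fg=\fn^-\oplus\fh\oplus\fn^+$, where $\fn^+$ is generated by the $e_i$, and $m_\gamma=m_{-\gamma}$. Each root lies in $\pm Q^+$, and the only roots in $\ZZ\alpha_i$ are $\pm\alpha_i$. Moreover,
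\begin{equation}\label{singular}
x\in\fg_\gamma,\quad \htt\gamma\geq2,\quad [f_j,x]=0\ \text{ for all }j\quad\Longrightarrow\quad x=0 .
\end{equation}

\subsubsection{}\label{lemrank}
\begin{stmt}{Lemma}
Let $\gamma\in Q^+\setminus\{0\}$.
\begin{enumerate}
\item The number $m_\gamma$ depends only on $A$ and $\gamma$.
\item For an integer matrix $C$ one has $m_\gamma(C\bmod p)\leq m_\gamma(C)$, where the right-hand side is taken in characteristic zero.
\item Let a Lie algebra contain elements $E_i\neq0$, $F_i$, $H_i$ such that $[E_i,F_j]=\delta_{ij}H_i$ and $[H_i,E_j]=a_{ij}E_j$. Then the commutators of multidegree $\gamma$ in the $E_i$ span a space of dimension at least $m_\gamma$.
\end{enumerate}
\end{stmt}
\begin{proof}
Let $r=\htt\gamma$. For two words $(i_1,\ldots,i_r)$ and $(j_1,\ldots,j_r)$ of multidegree $\gamma$, the element
$$\ad f_{j_{r-1}}\cdots\ad f_{j_1}\,\ad e_{i_r}\cdots\ad e_{i_2}(e_{i_1})$$
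is a multiple of $e_{j_r}$. The coefficient is a universal polynomial in the $a_{ij}$ with integer coefficients, and its computation uses only the relations listed in (3). By~(\ref{singular}), $m_\gamma$ is the rank of the matrix formed by these coefficients. All three assertions follow.
\end{proof}

\subsection{Reflections}\label{reflections}
For $i\neq j$ let $c_{ij}$ be the least integer $m\geq0$ such that
$$(m+1)(2a_{ij}+ma_{ii})=0\quad\text{in }\Bbbk .$$
Then $c_{ij}\leq p-1$. The next lemma is known (see~\cite{Sk}, \cite{BGL}, \cite{AA}). We include a proof because we need the formula for $h'_j$.

\subsubsection{}\label{lemrefl}
\begin{stmt}{Lemma}
Assume~(\ref{weak}) and fix $i\in I$. Set $\alpha'_i=-\alpha_i$ and $h'_i=-h_i$. For $j\neq i$ set
$$\alpha'_j=\alpha_j+c_{ij}\alpha_i,\qquad h'_j=h_j+c_{ij}\frac{a_{ji}}{a_{ij}}h_i,$$
where $h'_j=h_j$ if $a_{ij}=0$. There are $e'_j\in\fg_{\alpha'_j}$ and $f'_j\in\fg_{-\alpha'_j}$ with $[e'_j,f'_j]=h'_j$ which present $\fg$ as the contragredient algebra of the matrix $A'=(\bar\alpha'_l(h'_j))_{j,l}$. Moreover, $(\ad e_i)^p\fn^+=0$.
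\end{stmt}
\begin{proof}
Fix $j\neq i$. Put $c=c_{ij}$, $x_m=(\ad e_i)^me_j$, $y_m=(\ad f_i)^mf_j$ and $\varepsilon_m=-(m+1)(a_{ij}+ma_{ii}/2)$. Then
$$[f_i,x_{m+1}]=\varepsilon_mx_m,\qquad [e_i,y_{m+1}]=\varepsilon_my_m .$$
Also $[f_j,x_1]=a_{ji}e_i$, and $[f_j,x_m]=0$ for $m\geq2$. By~(\ref{weak}) and~(\ref{singular}) we get $x_{c+1}=0$, and likewise $y_{c+1}=0$. In particular, the derivation $(\ad e_i)^p$ kills all generators of $\fn^+$.

Suppose that $a_{ij}\neq0$. Put $u=a_{ji}/a_{ij}$ and $\pi_m=(-1)^m\varepsilon_0\cdots\varepsilon_{m-1}$. A simultaneous induction on $m$ gives
$$[x_m,y_m]=\pi_m(h_j+muh_i),\qquad [x_m,y_{m+1}]=u\pi_{m+1}f_i ,$$
and $\pi_c\neq0$. If $a_{ij}=0$, then $c=0$ and we put $\pi_0=1$.

Take $e'_i=f_i$, $f'_i=e_i$, $e'_j=x_c$ and $f'_j=\pi_c^{-1}y_c$. Together with $\fh$, these elements generate $\fg$. For $j\neq l$ we have $[e'_j,f'_l]=0$. If $i\in\{j,l\}$, this follows from $x_{c+1}=y_{c+1}=0$. Otherwise the degree of the bracket does not lie in $\pm Q^+$. Finally, $\fg$ has no non-zero graded ideals meeting $\fh$ trivially.
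\end{proof}

We call $\{\alpha'_j\}$ the base obtained by {\em reflection} in $\alpha_i$. The bases obtained by repeated reflections form the {\em skeleton}.

\subsection{Symmetric matrices}\label{symm}
Let $A$ be symmetric. Define a bilinear form $Q\times Q\to\Bbbk$ by $(\alpha_i,\alpha_j)=a_{ij}$, and set
$$h_\gamma=\sum_i\gamma_ih_i,\qquad q(\gamma)=(\gamma,\gamma)-\sum_i\gamma_ia_{ii} .$$
The value $q(\gamma)$ depends only on $\gamma$ modulo $pQ$. In Lemma~\ref{lemrefl} we have $h'_j=h_{\alpha'_j}$, so $A'$ is the Gram matrix of the new base.

We may take $\fh$ with a basis $\{h_i,d_i\}_{i\in I}$, where $\bar\alpha_j(d_i)=\delta_{ij}$. We use two results from~\cite[Theorems 2.2 and 2.6]{K}. Their proofs remain valid in odd characteristic when root spaces are understood as $Q$-homogeneous components: the form is $Q$-homogeneous by its inductive construction, and no division by an odd prime occurs.
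\begin{itemize}
\item The algebra $\fg$ has an invariant form which pairs $\fg_\gamma$ and $\fg_{-\gamma}$ non-degenerately. One has $[x,y]=(x|y)h_\gamma$ for $x\in\fg_\gamma$ and $y\in\fg_{-\gamma}$.
\item Let $V=\bigoplus_{\gamma\in Q^+}V_{-\gamma}$ be a graded module with finite-dimensional components, such that $\fh$ acts on $V_{-\gamma}$ by $-\bar\gamma$. Choose dual bases $e^{s}_{\alpha}$, $e^{s}_{-\alpha}$ of $\fg_{\pm\alpha}$. The Casimir operator $\Omega$, which acts on $V_{-\gamma}$ as $q(\gamma)+2\sum_{\alpha>0}\sum_s e^s_{-\alpha}e^s_\alpha$, commutes with $\fg$.
\end{itemize}

\subsubsection{}\label{lemsum}
\begin{stmt}{Lemma}
If $\gamma,\delta$ are roots and $(\gamma,\delta)\neq0$, then one of $\gamma\pm\delta$ is a root or zero.
\end{stmt}
\begin{proof}
Choose $x\in\fg_\delta$ and $y\in\fg_{-\delta}$ with $[x,y]=h_\delta$. The element $h_\delta$ does not annihilate $\fg_\gamma$, so neither does one of $x,y$.
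\end{proof}

\subsubsection{}\label{lemden}
\begin{stmt}{Lemma}
Let $\Phi=\prod_{\gamma>0}(1-t^\gamma)^{m_\gamma}\in\ZZ[[t_1,\ldots,t_n]]$. The coefficient of $t^\gamma$ in $\Phi$ is zero whenever $q(\gamma)\neq0$.
\end{stmt}
\begin{proof}
This is Kac's argument. For a module $V$ as above set $\ch V=\sum\dim V_{-\gamma}\,t^\gamma$. The Verma module $M_\gamma$ generated in degree $-\gamma$ has character $t^\gamma/\Phi$, and $\Omega$ acts on it by $q(\gamma)$.

Fix $N$. We claim that if $\Omega V=0$, then every term $t^\gamma$ of $\Phi\ch V$ with $\htt\gamma\leq N$ satisfies $q(\gamma)=0$. Take $0\neq v\in V_{-\gamma}$ with $\htt\gamma$ minimal. Then $\fn^+v=0$, so $q(\gamma)=0$ and $v$ defines a map $M_\gamma\to V$. Let $V'$ and $V''$ be its kernel and cokernel. Both are annihilated by $\Omega$, and
$$\Phi\ch V=t^\gamma-\Phi\ch V'+\Phi\ch V'' .$$
The module $V'$ lives in heights greater than $\htt\gamma$. The module $V''$ vanishes in smaller heights, and has smaller dimension than $V$ in height $\htt\gamma$. The claim follows by descending induction on the minimal height, and then by induction on this dimension. It remains to take $V=\Bbbk$.
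\end{proof}

\section{Growth in the symmetrizable case}

\subsection{Functions without zeros}
For a meromorphic function $g$ in the unit disc we write $\mathrm T(r,g)$ for its Nevanlinna characteristic, and $\mathrm m(r,g)$ for the mean of $\log^+|g|$ over the circle $|z|=r$. These coincide when $g$ is holomorphic. Put $L(r)=\log\frac1{1-r}$.

We use the lemma on the logarithmic derivative in the disc (see~\cite[Chapters 2, 3]{Hay}). It states that for $g\not\equiv0$ and $l\geq1$ one has
\begin{equation}\label{logder}
\mathrm m(r,g^{(l)}/g)=O\bigl(\log^+\mathrm T(r,g)+L(r)\bigr)
\end{equation}
as $r\to1$ outside a set $E$ with $\int_E\frac{dr}{1-r}<\infty$.

Let $\{F_\chi\}_{\chi\in X}$ be a finite family of holomorphic functions without zeros in the disc. Write $\chi\sim\chi'$ if $\mathrm T(r,F_\chi/F_{\chi'})=O(L(r))$. This is an equivalence relation. The following lemma is the disc version of Borel's theorem, with Nevanlinna's proof.

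\subsubsection{}\label{lemborel}
\begin{stmt}{Lemma}
\begin{enumerate}
\item If $\sum_\chi b_\chi F_\chi=0$ with $b_\chi\in\mathbb C$, then the sum over each equivalence class is zero.
\item If $\chi\sim\chi'$, then $\log|F_\chi(r)/F_{\chi'}(r)|\leq O\bigl(L(r)/(1-r)\bigr)$ as $r\to1$.
\end{enumerate}
\end{stmt}
\begin{proof}
The space of linear relations is spanned by the relations of minimal support. For (1) it is therefore enough to show that a minimal support lies in one class.

Dividing a minimal relation by one of its terms, we obtain $g_1+\ldots+g_s=1$, where the $g_j$ are linearly independent and have no zeros. Differentiation gives
$$\sum_j \frac{g_j^{(l)}}{g_j}\,g_j=\delta_{l0},\qquad l=0,\ldots,s-1 .$$
The determinant $D=\det(g_j^{(l)}/g_j)$ is the Wronskian divided by $g_1\cdots g_s$, so $D\not\equiv0$. By Cramer's rule $g_j=D_j/D$, where $D_j$ and $D$ are polynomials in the holomorphic functions $g_j^{(l)}/g_j$.

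Put $\tau(r)=\sum_j\mathrm T(r,g_j)$. The first main theorem and~(\ref{logder}) give $\tau=O(\log^+\tau+L)$ outside a set $E$ as above. Hence $\tau=O(L)$ outside $E$. For $r$ close to $1$ the interval $[r,\frac{1+r}2]$ is not contained in $E$. Since $\tau$ is increasing, $\tau=O(L)$ without exceptions. This proves (1).

For (2) apply the Poisson inequality $\log|g(r)|\leq\frac{R+r}{R-r}\,\mathrm m(R,g)$ with $R=\frac{1+r}2$.
\end{proof}

\subsection{Proof of Theorem~\ref{thmB} for Lie algebras}\label{proofB}
Since the growth is subexponential, the product $\Phi$ converges in the open unit polydisc and has no zeros there.

Let $X$ be the group of homomorphisms from $Q$ to the complex $p$-th roots of unity. Define a linear form $k$ on $Q$ by $k(\alpha_i)=n+i-1$. For $\chi\in X$ set
$$F_\chi(z)=\prod_{\gamma>0}\bigl(1-\chi(\gamma)z^{k(\gamma)}\bigr)^{m_\gamma},\qquad |z|<1 .$$
The numbers $k(\alpha_j)$ are distinct and less than $2n$, whereas $k(\gamma)\geq2n$ for all positive $\gamma$ of height at least $2$. So the coefficient of $z^{k(\alpha_j)}$ in $F_\chi$ is $-\chi(\alpha_j)$.

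\subsubsection{}\label{step1}
We claim that for each $i\in I$ there is $\chi\sim1$ with $\chi(\alpha_i)\neq1$.

Choose $j\neq i$ with $a_{ij}\neq0$. Then $q(\alpha_i+\alpha_j)=2a_{ij}\neq0$. By Lemma~\ref{lemden}, $\Phi$ has no terms in the class $\alpha_i+\alpha_j+pQ$. The orthogonality of characters gives
$$\sum_{\chi\in X}\chi(\alpha_i+\alpha_j)^{-1}F_\chi=0 .$$
By Lemma~\ref{lemborel} (1), the sum over $\chi\sim1$ is also zero. Its coefficient at $z^{k(\alpha_j)}$ equals $-\sum_{\chi\sim1}\chi(\alpha_i)^{-1}$. This proves the claim.

\subsubsection{}\label{step2}
Take $\chi\sim1$ and $r=1-\frac1{2nN}$. We have
$$\log\Bigl|\frac{F_\chi(r)}{F_1(r)}\Bigr|=\sum_{\gamma>0}m_\gamma\log\frac{|1-\chi(\gamma)r^{k(\gamma)}|}{1-r^{k(\gamma)}} .$$
All terms are non-negative. If $\htt\gamma\leq N$, then $r^{k(\gamma)}\geq\frac14$. If in addition $\chi(\gamma)\neq1$, then the logarithm is bounded below by a positive constant depending only on $p$. Lemma~\ref{lemborel} (2) gives
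$$\sum_{0<\htt\gamma\leq N,\ \chi(\gamma)\neq1}m_\gamma=O(N\log N).$$

\subsubsection{}
Let $P=\bigcap_{\chi\sim1}\ker\chi$. By~\ref{step2}, the roots outside $P$ contribute $O(N\log N)$ to $d(N)$. By~\ref{step1}, $P$ contains no $\alpha_i$. So for a positive root $\gamma\in P$ we have $\htt\gamma\geq2$ and $\gamma-\alpha_i\notin P$ for all $i$. Since $\fn^+$ is generated by the $e_i$, we have $m_\gamma\leq\sum_im_{\gamma-\alpha_i}$. Hence the roots in $P$ also contribute $O(N\log N)$.\qed

\subsection{Superalgebras}
The invariant form and the Casimir operator exist for a contragredient superalgebra with a symmetric matrix, with the same function $q$ (see~\cite{vdL}, \cite{M}). The remark on the characteristic made in~\ref{symm} applies to them as well. For $p\geq5$ the PBW theorem holds, so Lemma~\ref{lemden} is valid for
$$\Phi=\prod_{\gamma>0\text{ even}}(1-t^\gamma)^{m_\gamma}\prod_{\gamma>0\text{ odd}}(1+t^\gamma)^{-m_\gamma}.$$
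The linear part of $\Phi$ is still $-\sum t_i$, so~\ref{step1} is unchanged. In~\ref{step2} an odd root contributes
$$m_\gamma\log\frac{1+r^{k(\gamma)}}{|1+\chi(\gamma)r^{k(\gamma)}|}.$$
This logarithm is non-negative. It is bounded below by a positive constant when $\htt\gamma\leq N$ and $\chi(\gamma)\neq1$. The rest of the proof is the same.\qed

\section{Rank two}
In this section $p\geq5$, $n=2$ and $a_{12}a_{21}\neq0$. After rescaling a row we may assume that $A$ is symmetric.

\subsection{}\label{proptwo}
\begin{stmt}{Proposition}
If $\fg(A)$ has subexponential growth, then $A$ is equivalent to the reduction of $\left(\begin{smallmatrix}2&-a\\-a'&2\end{smallmatrix}\right)$ for some positive integers $a,a'$ with $aa'\leq4$.
\end{stmt}

The proof occupies the rest of the section.

\subsection{The skeleton}\label{skel}
Let $\{\alpha,\alpha'\}$ be a base in the skeleton. Put $d=(\alpha,\alpha)$, $d'=(\alpha',\alpha')$ and $b=(\alpha,\alpha')$, and assume that $b\neq0$. Reflection in $\alpha$ gives the base $\{-\alpha,\alpha'+c\alpha\}$, where $1\leq c\leq p-1$.

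We call $\alpha$ {\em classical} if $2b+md=0$ for some $m\in\FF_p$. In this case $2b+cd=0$, and the reflection preserves $d,d',b$. Otherwise $c=p-1$, and the reflection acts by
\begin{equation}\label{nonclass}
d\mapsto d,\qquad b\mapsto d-b,\qquad d'\mapsto d'-2b+d .
\end{equation}
In the latter case the identity $2(d-b)+md=-(2b-(m+2)d)$ shows that $d-b\neq0$ and that $-\alpha$ is not classical in the new base. So in both cases the new value of $b$ is non-zero, and the reflection in $-\alpha$ leads back to the original base.

\subsubsection{}
It follows that the skeleton consists of the bases $\Sigma_l=\{\beta_l,-\beta_{l-1}\}$, $l\in\ZZ$, where
$$\beta_1=\alpha_1,\qquad \beta_0=-\alpha_2,\qquad \beta_{l-1}+\beta_{l+1}=c_l\beta_l,\qquad 1\leq c_l\leq p-1 .$$
We call $l$ classical if $\beta_l$ is classical in $\Sigma_l$. If $l$ is classical, then $c_{l-1}=c_{l+1}$, and $l-1$ is classical if and only if $l+1$ is. So either all $l$ are classical, or no two consecutive ones are.

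\subsubsection{}\label{defT}
The Gram matrix of $\Sigma_l$ determines those of $\Sigma_{l\pm1}$. Its entries lie in the $\FF_p$-span of the $a_{ij}$, which is finite. Hence the sequence of Gram matrices has a period $\ell\geq1$. The formula $T\beta_l=\beta_{l+\ell}$ defines an element $T\in SL(Q)$. The bases $\Sigma_1$ and $T\Sigma_1$ present $\fg$ by the same matrix, so Lemma~\ref{lemrank} (1) gives
$$m_{T\gamma}=m_\gamma\quad\text{ for all }\gamma\neq0 .$$

\subsection{}\label{lemhyp}
\begin{stmt}{Lemma}
If $A$ is not of the form described in Proposition~\ref{proptwo}, then $T$ has an eigenvalue of absolute value greater than $1$.
\end{stmt}
\begin{proof}
We construct a subsequence $(\eta_s)$ of $(\beta_l)$, defined by a periodic set of indices, whose consecutive terms are linearly independent and satisfy
\begin{equation}\label{rec}
\eta_{s-1}+\eta_{s+1}=c'_s\eta_s,\qquad c'_s\geq2,
\end{equation}
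with $c'_s\geq3$ at least once in each period. This is enough. Indeed, let $y$ be the linear form with $y(\eta_0)=0$ and $y(\eta_1)=1$. Then $y(\eta_s)$ increases for $s\geq0$, and at least doubles at each step with $s\geq1$ and $c'_s\geq3$. So $\beta_l$ grows exponentially.

Suppose that all $l$ are classical. Then $A$ is equivalent to the reduction of $\left(\begin{smallmatrix}2&-c_1\\-c_0&2\end{smallmatrix}\right)$, so $c_0c_1\geq5$. We have $\beta_{l-2}+\beta_{l+2}=(c_0c_1-2)\beta_l$, and we take $\eta_s=\beta_{2s}$.

Now suppose that no two consecutive $l$ are classical. If $c_l=1$, then $l$ is classical and $\beta_l=\beta_{l-1}+\beta_{l+1}$. Delete all such terms. The remaining terms satisfy a recursion of the form~(\ref{rec}), in which $c_l$ is lowered by the number of deleted neighbours of $l$. A remaining classical index has no deleted neighbours, so its coefficient is at least $2$.

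We claim that a non-classical index $l$ has at most one deleted neighbour. Let $d,d',b$ be the data of $\Sigma_l$, with $\alpha=\beta_l$. The equality $c_{l-1}=1$ means that $2b+d'=0$. By~(\ref{nonclass}), the equality $c_{l+1}=1$ means that $2(d-b)+d'-2b+d=0$. Together they give $3d=6b$, so $d=2b$. Then $l$ is classical, a contradiction. Hence the coefficient at a non-classical index is at least $p-2\geq3$.
\end{proof}

\subsection{}\label{lemmany}
\begin{stmt}{Lemma}
If $T$ has an eigenvalue of absolute value greater than $1$, then there is $\kappa>0$ such that $d(N)\geq\kappa N^{4/3}$ for arbitrarily large $N$.
\end{stmt}
\begin{proof}
Replacing $T$ by a power, we may assume that $T\equiv1\pmod p$ and that the eigenvalues of $T$ are $\lambda>1$ and $\lambda^{-1}$. Choose real coordinates $x,y$ on $Q\otimes\mathbb R$ with $x\circ T=\lambda x$ and $y\circ T=\lambda^{-1}y$. Since $\lambda$ is irrational, $x$ and $y$ do not vanish on $Q\setminus\{0\}$. Below, the implied constants depend only on $A$ and $T$.

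\smallskip
{\em Step 1: a long path of roots.} Each non-zero $T$-orbit in $Q$ contains a vector with $1\leq|x/y|<\lambda^2$. So a bound on $|xy|$ leaves finitely many orbits. Each orbit has $O(\log N)$ elements with $|\gamma|\leq N$. On the other hand, $\fg$ is infinite-dimensional, so it has a root of each positive height. Hence $|xy|$ is unbounded on the set of roots.

Using~\ref{defT}, we find positive roots $\gamma$ of arbitrarily large height $M$ such that $|x(\gamma)|$ and $|y(\gamma)|$ are both at least a fixed positive multiple of $M$. Choose a non-zero commutator $\ad e_{i_M}\cdots\ad e_{i_2}(e_{i_1})$ of degree $\gamma$. The partial sums $\gamma_m=\alpha_{i_1}+\ldots+\alpha_{i_m}$ are roots.

Since $(\ad e_i)^p\fn^+=0$, both $\alpha_1$ and $\alpha_2$ occur as differences in each set
$$S_m=\{\gamma_m,\ldots,\gamma_{m+p}\},\qquad 1\leq m\leq M-p .$$
Since $(\alpha_1,\alpha_2)\neq0$, for any $m,m'$ there are $\mu\in S_m$ and $\mu'\in S_{m'}$ with $(\mu,\mu')\neq0$.

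\smallskip
{\em Step 2: sums and differences.} Let $s$ be the least integer with $\lambda^{2s}\geq M$. Since $T\equiv1\pmod p$, we have $(T^s\mu,T^{-s}\mu')=(\mu,\mu')\neq0$. By Lemma~\ref{lemsum}, for a suitable sign the vector
$$\eta(m,m')=T^s\mu\pm T^{-s}\mu'$$
is a root or zero. It satisfies $|\eta(m,m')|=O(M^{3/2})$ and
\begin{equation}\label{coords}
\lambda^{-s}x(\eta(m,m'))=x(\gamma_m)+O(1),\qquad \lambda^{-s}y(\eta(m,m'))=\pm y(\gamma_{m'})+O(1).
\end{equation}

Let $K\geq1$ bound the error terms in~(\ref{coords}). The sequence $x(\gamma_m)$ has bounded steps and covers a distance of order $M$. So there is a set $R\subset\{1,\ldots,M-p\}$, with at least a fixed positive multiple of $M$ elements, such that the numbers $x(\gamma_m)$, $m\in R$, are more than $2K$ apart. Choose a similar set $R'$ for $y$.

By~(\ref{coords}), a pair $(m,m')\in R\times R'$ is determined by $\eta(m,m')$ and the sign. We obtain at least $\frac12|R||R'|-1$ roots $\eta$ with $|\eta|=O(M^{3/2})$. Since $|R||R'|$ is of order $M^2$, the lemma follows.
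\end{proof}

\subsection{Proof of Proposition~\ref{proptwo}}
Theorem~\ref{thmB} gives $d(N)=O(N\log N)$. By Lemma~\ref{lemmany}, $T$ has no eigenvalue of absolute value greater than $1$. Now apply Lemma~\ref{lemhyp}.\qed

\subsubsection{}\label{corzero}
\begin{stmt}{Corollary}
For $A_0=\left(\begin{smallmatrix}2&2\\2&2\end{smallmatrix}\right)$ the algebra $\fg(A_0)$ has exponential growth.
\end{stmt}
\begin{proof}
If $a,a'$ are positive and congruent to $-2$ modulo $p$, then $aa'\geq(p-2)^2\geq9$.
\end{proof}

\section{Arbitrary rank}
In this section $p\geq5$, and $A$ is an indecomposable matrix of size $n\geq2$ satisfying~(\ref{weak}).

\subsection{The Weyl group}\label{weyl}
Suppose that $A$ is the reduction of a generalized Cartan matrix $C$ with $C_{ij}>-p$ for all $i,j$. The Weyl group $W$ of $C$ is a Coxeter group. It acts faithfully on $Q$, and it acts on the coroot lattice $Q^\vee=\bigoplus\ZZ\alpha_i^\vee$, see~\cite[Chapter 3]{K}. We map $Q^\vee$ to $\fh$ by $\alpha_i^\vee\mapsto h_i$.

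In this case $c_{ij}=-C_{ij}$. In Lemma~\ref{lemrefl} we have $\alpha'_j=s_i\alpha_j$, the element $h'_j$ is the image of $s_i\alpha_j^\vee$, and $A'=A$. By induction, for each $w\in W$ the algebra $\fg$ is presented by the matrix $A$ through generators of degrees $\pm w\alpha_j$, whose brackets are the images of $w\alpha_j^\vee$. In particular, the set of roots is $W$-invariant. We call the roots $w\alpha_j$ {\em real}. They are primitive vectors of $Q$.

\subsection{The totally positive cone}\label{cone}
Retain the assumption of~\ref{weyl}. Following~\cite{GK}, set
$$Q^{++}=\bigcap_{w\in W}wQ^+ .$$
This set is $W$-invariant, and its non-zero elements have positive height. Let $\Gamma$ be the kernel of the action of $W$ on $Q/pQ\oplus Q^\vee/pQ^\vee$. It has finite index in $W$.

\subsubsection{}\label{lemcone}
\begin{stmt}{Lemma}
Each root in $pQ$ lies in $\pm Q^{++}$.
\end{stmt}
\begin{proof}
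Let $\eta$ be a positive root outside $Q^{++}$. Some sequence of simple reflections makes it negative. At the first change of sign, a reflection $s_i$ sends a positive root to a negative one, and this root must be $\alpha_i$. So $\eta$ is real, and therefore $\eta\notin pQ$.
\end{proof}

\subsubsection{}\label{lemdiff}
\begin{stmt}{Lemma}
If the growth of $\fg$ is subexponential, then $\tau\beta-\beta\in\pm Q^{++}$ for each real root $\beta$ and each $\tau\in\Gamma$.
\end{stmt}
\begin{proof}
Put $\beta=w\alpha_i$ and $\beta'=\tau\beta$. Suppose that $\beta'-\beta\notin\pm Q^{++}$. This vector is non-zero and lies in $pQ$. By Lemma~\ref{lemcone}, neither it nor its negative is a root.

Let $E_1,F_1$ and $E_2,F_2$ be the $i$-th generators attached in~\ref{weyl} to $w$ and to $\tau w$. Their degrees are $\pm\beta$ and $\pm\beta'$, so $[E_1,F_2]=[E_2,F_1]=0$. Since $\tau\in\Gamma$, we have $[E_1,F_1]=[E_2,F_2]$, and this element acts by $2$ on both $E_1$ and $E_2$. Lemma~\ref{lemrank} (3), applied to $A_0$, gives
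$$\dim\fg_{r\beta+s\beta'}\geq m_{r\alpha_1+s\alpha_2}(A_0)\qquad\text{for } r,s\geq0,\ r+s>0 .$$
We have $|r\beta+s\beta'|=O(r+s)$, and there are $O(N^2)$ pairs with $r+s\leq N$. By Corollary~\ref{corzero}, the growth of $\fg$ is exponential. This is a contradiction.
\end{proof}

\subsubsection{}\label{corab}
\begin{stmt}{Corollary}
If the growth of $\fg$ is subexponential, then $\Gamma$ is abelian.
\end{stmt}
\begin{proof}
Fix $i\in I$. By Lemma~\ref{lemdiff}, any two elements of the orbit $\Gamma\alpha_i$ differ by an element of $\pm Q^{++}$. Hence the height is injective on this orbit, and
$$\htt\beta\leq\htt\beta'\ \Longleftrightarrow\ \beta'-\beta\in Q^{++}\qquad\text{for }\beta,\beta'\in\Gamma\alpha_i .$$
Since $Q^{++}$ is $W$-invariant, $\Gamma$ preserves this total order. The group of order automorphisms of a subset of $\ZZ$ is trivial or infinite cyclic. So $[\Gamma,\Gamma]$ fixes every $\alpha_i$, and therefore it is trivial.
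\end{proof}

\subsection{Proof of Theorem~\ref{thmA}}

\subsubsection{}
Assume that the growth of $\fg(A)$ is subexponential. By Lemma~\ref{lemrank} (3), the same holds for each principal $2\times2$ submatrix. Since $A$ is indecomposable, Proposition~\ref{proptwo} shows that all $a_{ii}$ are non-zero. Rescale the rows so that $a_{ii}=2$. By the same proposition, $A$ is the reduction of an indecomposable generalized Cartan matrix $C$ with $C_{ij}C_{ji}\leq4$ for $i\neq j$. In particular $C_{ij}\geq-4>-p$, so~\ref{weyl} applies.

If $n=2$, then $C$ is of finite or affine type. Let $n\geq3$. By Corollary~\ref{corab}, $W$ is virtually abelian. An irreducible Coxeter group of finite rank which is neither finite nor affine contains a non-abelian free subgroup~\cite{H}. Hence the Coxeter graph of $W$ is of finite or affine type.

Since $n\geq3$, this graph has no edges labelled $\infty$, and it is a tree or a simply laced cycle. So $C$ is symmetrizable, and it is conjugate by a positive diagonal matrix to the matrix $(-2\cos\frac{\pi}{m_{ij}})$, where $m_{ij}$ is the order of $s_is_j$. The latter matrix is positive semidefinite. Thus $C$ is of finite or affine type.

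\subsubsection{}
Conversely, let $A$ be the reduction of a matrix $C$ of finite or affine type. By Lemma~\ref{lemrank} (2), the multiplicities for $A$ do not exceed those for $C$. So $\dim\fg(A)<\infty$ in the finite case, and $d(N)=O(N)$ in the affine case, see~\cite[Chapters 6--8]{K}.

In the affine case $C_{ij}\geq-4>-p$, and~\ref{weyl} provides infinitely many real roots. Then there is a root of each positive height, so $d(N)\geq N$. The three types of growth exclude each other.\qed

\subsection{Proof of Corollary~\ref{corA}}
The reduction of $C$ is indecomposable and satisfies~(\ref{weak}). Suppose that it is equivalent to the reduction of a matrix $C'$ of finite or affine type. Comparing the diagonals gives $C\equiv C'\pmod p$. The off-diagonal entries of both matrices lie in $(-p,0]$, so $C=C'$. This is a contradiction.\qed

\section{Examples}

\subsection{A zero diagonal entry}
Let $p=5$ and $A=\left(\begin{smallmatrix}0&-1\\-1&2\end{smallmatrix}\right)$. Here $c_{12}=4$ and $c_{21}=1$, exactly as for the affine matrix of type $A_2^{(2)}$. However, $\alpha_1$ is not classical, and the sequence $(c_l)$ has the period $(1,4,2,4)$. The subsequence constructed in Lemma~\ref{lemhyp} has coefficients with the period $(3,2,3)$. So $\fg(A)$ has exponential growth.

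\subsection{Characteristic three}\label{exa3}
For $p=3$ the equation $3d=6b$ in the proof of Lemma~\ref{lemhyp} imposes no condition. Take $A=\left(\begin{smallmatrix}2&-1\\a&2\end{smallmatrix}\right)$ with $a\notin\FF_3$. The sequence $(c_l)$ has the period $(1,2)$, and $\fg(A)$ is a Brown algebra of dimension $10$, see~\cite{WK}. This matrix is not equivalent to the reduction of an integer matrix. Thus Theorem~\ref{thmA} does not extend to $p=3$, although Theorem~\ref{thmB} still applies.

\begin{thebibliography}{GHS}
\bibitem[AA]{AA} N.~Andruskiewitsch, I.~Angiono, {\em On finite dimensional Nichols algebras of diagonal type}, arXiv:1707.08387.
\bibitem[AAH]{AAH} N.~Andruskiewitsch, I.~Angiono, I.~Heckenberger, {\em On finite GK-dimensional Nichols algebras of diagonal type}, arXiv:1803.08804.
\bibitem[AG]{AG} I.~Angiono, A.~Garc\'ia Iglesias, {\em Finite GK-dimensional Nichols algebras of diagonal type and finite root systems}, arXiv:2212.08169.
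\bibitem[BGL]{BGL} S.~Bouarroudj, P.~Grozman, D.~Leites, {\em Classification of finite dimensional modular Lie superalgebras with indecomposable Cartan matrix}, SIGMA {\bf 5} (2009), 060.
\bibitem[GHS]{GHS} M.~Gorelik, V.~Hinich, V.~Serganova, {\em Root groupoid and related Lie superalgebras}, arXiv:2209.06253.
\bibitem[GK]{GK} M.~Gorelik, S.~K.~Kerbis, {\em On the root system of a Kac-Moody superalgebra}, arXiv:2311.17803.
\bibitem[H]{H} P.~de la Harpe, {\em Groupes de Coxeter infinis non affines}, Exposition. Math. {\bf 5} (1987), 91--96.
\bibitem[Hay]{Hay} W.~K.~Hayman, {\em Meromorphic functions}, Clarendon Press, Oxford, 1964.
\bibitem[HY]{HY} I.~Heckenberger, H.~Yamane, {\em A generalization of Coxeter groups, root systems, and Matsumoto's theorem}, Math. Z. {\bf 259} (2008), 255--276.
\bibitem[HS]{HS} C.~Hoyt, V.~Serganova, {\em Classification of finite-growth general Kac--Moody superalgebras}, Comm. Algebra {\bf 35} (2007), 851--874.
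\bibitem[K68]{K68} V.~G.~Kac, {\em Simple irreducible graded Lie algebras of finite growth}, Math. USSR-Izv. {\bf 2} (1968), 1271--1311.
\bibitem[K]{K} V.~G.~Kac, {\em Infinite-dimensional Lie algebras}, third edition, Cambridge University Press, 1990.
\bibitem[vdL]{vdL} J.~W.~van de Leur, {\em A classification of contragredient Lie superalgebras of finite growth}, Comm. Algebra {\bf 17} (1989), 1815--1841.
\bibitem[M]{M} I.~M.~Musson, {\em Lie superalgebras and enveloping algebras}, Grad. Stud. Math. {\bf 131}, Amer. Math. Soc., 2012.
\bibitem[N]{N} R.~Nevanlinna, {\em Le th\'eor\`eme de Picard--Borel et la th\'eorie des fonctions m\'eromorphes}, Gauthier-Villars, Paris, 1929.
\bibitem[S]{S} V.~Serganova, {\em Kac--Moody superalgebras and integrability}, Progr. Math. {\bf 288}, Birkh\"auser, 2011, 169--218.
\bibitem[Sk]{Sk} S.~M.~Skryabin, {\em A contragredient Lie algebra of dimension 29 over a field of characteristic 3}, Siberian Math. J. {\bf 34} (1993), 548--554.
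\bibitem[WK]{WK} B.~Ju.~Weisfeiler, V.~G.~Kac, {\em Exponentials in Lie algebras of characteristic $p$}, Math. USSR-Izv. {\bf 5} (1971), 777--803.
\end{thebibliography}
\end{document}
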